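\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Otil}{\tilde{O}}

\title{Fully Dynamic Exact Edge Connectivity by Periodic Rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goranci, Henzinger, Nanongkai, Saranurak, Thorup and Wulff-Nilsen [SODA'23] showed that the edge connectivity of a simple graph with $n$ vertices and $m$ edges can be maintained under edge insertions and deletions in $\Otil(n)$ worst-case update time using randomization, and in $\Otil(m^{1-1/31})$ amortized update time deterministically. We give short proofs of both results. Our $\Otil(n)$ algorithm only reruns static procedures on a fixed schedule. It uses no dynamic spanning forests, sketches or expanders. A greedy contraction procedure makes it deterministic, with the same worst-case bound.
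\end{abstract}

\section{Introduction}

The edge connectivity $\lambda(G)$ of a graph $G$ is the number of edges in its smallest cut. For a graph with $n$ vertices and $m$ edges, it can be computed in near-linear time~\cite{Kar00,KT19,HLRW24}. In the \emph{fully dynamic} problem, a simple graph undergoes an online sequence of edge insertions and deletions, called \emph{updates}, and $\lambda(G)$ must be reported after each one. Thorup~\cite{Tho07} showed how to beat recomputation when $\lambda(G)$ is small and asked whether this is possible in general. Goranci et al.~\cite{GHN23} settled the question with the following two theorems.\footnote{The notation $\Otil(\cdot)$ suppresses factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$, for any desired constant $c$.}

\begin{theorem}\label{thm:rand}
There is a randomized fully dynamic algorithm for the edge connectivity of a simple $n$-vertex graph with $\Otil(n)$ worst-case update time. It is correct with high probability, even against an adaptive adversary.
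\end{theorem}

\begin{theorem}\label{thm:det}
There is a deterministic fully dynamic algorithm for the edge connectivity of a simple $n$-vertex graph with $\Otil(m^{29/31}n^{1/31})$ amortized update time, where $m$ is the current number of edges. Its amortized update time is also $\Otil(m^{1-1/31})$.
\end{theorem}

In this paper we derive both theorems from one elementary algorithm. For Theorem~\ref{thm:rand} we cite only two static results: sparse certificates in linear time and minimum cut in near-linear time. For Theorem~\ref{thm:det} we also cite Thorup's algorithm for small edge connectivity. These three tools are used in~\cite{GHN23} as well, and everything else is proved here. Along the way we remove the randomness from Theorem~\ref{thm:rand}.

\begin{theorem}\label{thm:detn}
There is a deterministic fully dynamic algorithm for the edge connectivity of a simple $n$-vertex graph with $\Otil(n)$ worst-case update time.
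\end{theorem}

All three algorithms can list the edges of a minimum cut in $\Otil(1)$ time per edge. As in~\cite{GHN23}, the randomized algorithm then assumes an oblivious adversary.

\subsection{Our Techniques}

Let $\delta$ be the minimum degree. We keep the general plan of~\cite{GHN23}, which originates with Kawarabayashi and Thorup~\cite{KT19}. If $\lambda(G)<\delta$, one can contract $G$ to $\Otil(n/\delta)$ vertices while keeping a minimum cut. A sparse certificate of the contracted graph has $\Otil(n)$ edges, so a static algorithm can be run on it after every update.

The effort in earlier proofs goes into keeping the contraction and its certificate up to date. For Theorem~\ref{thm:rand}, Goranci et al.\ combine the analysis of random $2$-out contractions~\cite{GNT20}, a dynamic spanning forest~\cite{KKM13}, linear sketches stored in dynamic trees, and a parallel certificate construction. For Theorem~\ref{thm:det} they use expander decomposition, expander pruning, and dynamic trimming and shaving. The simpler proof of Theorem~\ref{thm:rand} by Kenneth-Mordoch and Krauthgamer~\cite{KK25} cites the analysis of star contraction~\cite{AEG22}, maintains that contraction dynamically, and runs a stack of dynamic spanning forests~\cite{KKM13} on it.

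We let these objects go out of date instead. A contraction and a certificate built with some slack remain usable for $\Theta(\delta)$ updates, a fact already exploited in~\cite{GHT18} for insertions and in~\cite{KK26} for general updates. This leaves $\Otil(\delta n)$ time to build the next pair. The obstacle is that $G$ may have far more than $\delta n$ edges, so we cannot afford to read it. We therefore keep an $O(h)$-certificate for every power of two $h$, and rebuild it every $h$ updates \emph{from the certificate for $2h$}. The latter has $O(hn)$ edges and enough slack to absorb its own age. Each level costs $\Otil(n)$ time per update.

The contraction is now a static problem, and we solve it twice. With randomness, it is enough to contract one random edge per vertex, and the analysis takes a few lines (Section~\ref{sec:rand}). Without randomness, we make a constant number of greedy passes that rely on disjoint sets of directed edges (Section~\ref{sec:det}). Some pass relies on few edges of the minimum cut, and a counting argument shows that this pass contracts nothing across the cut.

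\subsection{Related Work}

Henzinger et al.~\cite{HKMR25} obtain polylogarithmic update time with $\Otil(n)$ query time. De Vos and Christiansen~\cite{dVC25} speed up Thorup's algorithm and thereby improve Theorem~\ref{thm:det} to $\Otil(m^{11/13}n^{1/13})$. The work closest to our rebuilding scheme is that of Kenneth-Mordoch and Krauthgamer~\cite{KK26}, who achieve randomized update time $\Otil(n^{12/13})$. They also give two proofs of a deterministic bound of $\Otil(n)$ amortized or $n^{1+o(1)}$ worst-case time. Their main framework periodically rebuilds a tree packing and a range-searching structure for $2$-respecting cuts, starting from a certificate maintained by dynamic spanning forests. The factor $n^{o(1)}$ comes from those forests; see~\cite{MPY26} for recent progress on that problem. Our aim is a simpler proof rather than a faster algorithm.

Several of our ingredients are borrowed. Taking certificates of certificates is the idea behind sparsification~\cite{EGIN97}, and rebuilding in the background at several time scales is a standard route to worst-case bounds~\cite{Ove83,NSW17}. Random out-contractions and the estimate that a cut survives them are due to Ghaffari, Nowicki and Thorup~\cite{GNT20}. We pair that estimate with the classical count of cycles in a random mapping.

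Deterministic contractions that preserve non-singleton minimum cuts are known through PageRank~\cite{KT19}, local flows~\cite{HRW20} and expander decompositions~\cite{Sar21,EHZ26}, and~\cite{KT19} also covers near-minimum cuts. Our greedy procedure appears to be new. It draws on star contraction~\cite{AEG22}, the forests of Nagamochi and Ibaraki~\cite{NI92}, and the majority vote of Boyer and Moore~\cite{BM91}.

\section{Preliminaries}

The input graph is undirected and simple, with a fixed vertex set $V$ of size $n\ge2$. A \emph{cut} is a nonempty set $S\subsetneq V$, and its \emph{sides} are $S$ and $V\setminus S$. We write $\partial_G(S)$ for the set of edges of $G$ that cross it, $\lambda(G)=\min_S|\partial_G(S)|$, and $\delta(G)$ for the minimum degree. Clearly $\lambda(G)\le\delta(G)$.

For a partition $P$ of $V$, the multigraph $G/P$ is obtained by merging each part into one vertex and dropping loops. Edges remember their original endpoints, so an update to $G$ is at most one update to $G/P$. We say that $P$ \emph{preserves} $S$ if $S$ is a union of parts. We have $\lambda(G/P)\ge\lambda(G)$, with equality if $P$ preserves a minimum cut. A one-vertex graph has $\lambda=\infty$.

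\begin{theorem}[\cite{Kar00,HLRW24}]\label{thm:static}
A minimum cut of a multigraph with $n$ vertices and $m$ edges can be found in $\Otil(m+n)$ time, with high probability~\cite{Kar00} or deterministically~\cite{HLRW24}.
\end{theorem}

A spanning subgraph $H$ of a multigraph $G$ is a \emph{$k$-certificate} of $G$ if every cut $S$ satisfies
\[
\partial_H(S)=\partial_G(S)\qquad\text{or}\qquad|\partial_H(S)|\ge k .
\]
In particular $\min\{k,\lambda(H)\}=\min\{k,\lambda(G)\}$, and each vertex either keeps all its edges in $H$ or has degree at least $k$ there.

\begin{theorem}[\cite{NI92}]\label{thm:NI}
Given $k$ and a multigraph with $n$ vertices and $m$ edges, a $k$-certificate with at most $kn$ edges can be computed deterministically in $O(m+n)$ time.
\end{theorem}

\section{Randomized Algorithm with \texorpdfstring{$\Otil(n)$}{\~O(n)} Update Time}\label{sec:rand}

This section proves Theorem~\ref{thm:rand}. We first establish two facts about static graphs.

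\subsection{Algorithmic Tools}

\paragraph{Certificates Under Updates.}
To \emph{replay} updates of $G$ on a subgraph $H$ means to apply them in order to a copy of $H$, ignoring deletions of absent edges.

\begin{lemma}\label{lem:cert}
Let $H$ be a $k$-certificate of $G$.
\begin{enumerate}\itemsep0em
\item[(a)] For $k'\le k$, every $k'$-certificate of $H$ is a $k'$-certificate of $G$.
\item[(b)] For every partition $P$, the graph $H/P$ is a $k$-certificate of $G/P$.
\item[(c)] Replaying at most $j$ updates of $G$ on $H$ gives a $(k-j)$-certificate of the updated graph.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are immediate from the definition. In (c), $H$ remains a subgraph of $G$. A cut that had the same edges in both graphs still does. Any other cut had at least $k$ edges in $H$ and loses at most $j$ of them.
\end{proof}

\paragraph{Random $1$-Out Contraction.}
We will need to preserve the following cuts, whose name is adapted from~\cite{AKT22}.

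\begin{definition}
Let $h\ge1$ be an integer. A cut $S$ of a simple graph $H$ is \emph{$h$-friendly} if $|\partial_H(S)|<30h$ and every vertex has at least $5h$ neighbors on its own side.
\end{definition}

\begin{lemma}\label{lem:oneout}
Given a simple graph $H=(V,E)$ with $\delta(H)\ge5h$, one can sample in $\Otil(|E|)$ time $O(\log n)$ partitions of $V$, each with $O((n/h)\log n)$ parts, such that any fixed $h$-friendly cut is preserved by one of them with high probability.
\end{lemma}
\begin{proof}
Let each vertex point to a uniformly random neighbor, independently, and let $P$ be the partition into connected components of the chosen edges. Fix an $h$-friendly cut $S$. Suppose $v$ has $a_v\ge5h$ neighbors on its own side and $c_v$ on the other, so that $\sum_vc_v<60h$. Then $P$ preserves $S$ with probability
\[
\prod_v\frac{a_v}{a_v+c_v}\;\ge\;\prod_v e^{-c_v/a_v}\;\ge\;e^{-12}.
\]

Each component contains exactly one cycle of pointers. A vertex $v$ lies on a cycle of length $\ell$ only if the first $\ell$ vertices on the pointer walk from $v$ are distinct and the last of them points to $v$. That last choice is independent of the earlier ones, so this has probability at most $1/(5h)$. Hence
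\[
\mathbb{E}\,|P|\;\le\;\sum_{\ell=2}^{n}\frac1\ell\cdot\frac{n}{5h}\;\le\;\frac{n\ln n}{5h}.
\]
By Markov's inequality, $P$ has more than $e^{12}(n/h)\ln n$ parts with probability at most $e^{-12}/5$, and in that case we discard it. Thus $P$ is kept and preserves $S$ with probability at least $\frac45e^{-12}$. Repeat $O(\log n)$ times.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

Let $G_t$ be the graph after $t$ updates. We store the current graph, its degrees, and a log of the updates. There is one \emph{level} for each $h\in\{1,2,4,\dots,2^{\lceil\log_2n\rceil}\}$. A \emph{level-$h$ snapshot of $G_s$} consists of
\begin{enumerate}\itemsep0em
\item[(1)] a $35h$-certificate $H$ of $G_s$ with at most $35hn$ edges, and
\item[(2)] if $\delta(H)\ge5h$, the partitions that Lemma~\ref{lem:oneout} gives for $H$ and $h$, and for each such partition $P$ a $35h$-certificate $M_P$ of $H/P$ with at most $35h|P|=\Otil(n)$ edges.
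\end{enumerate}
By Theorem~\ref{thm:NI} and Lemmas~\ref{lem:cert}(a) and~\ref{lem:oneout}, a snapshot can be built in near-linear time from any $35h$-certificate of $G_s$. In preprocessing we build a snapshot of $G_0$ on every level, starting from $G_0$ itself.

\paragraph{Rebuilding.}
Whenever the time $s$ is a positive multiple of $h$, level $h$ starts building a snapshot of $G_s$. The work is spread evenly over the next $h$ updates, and the result becomes the level's \emph{current} snapshot at time $s+h$. Consequently,
\begin{equation}\label{eq:age}
\text{the current snapshot of level $h$ is always fewer than $2h$ updates old.}
\end{equation}
To start the construction, take the certificate $H$ from the level-$2h$ snapshot that is current at time $s$, and replay the updates it has missed up to time $s$. The top level uses its own current snapshot instead. Finished snapshots are never modified, and are kept for as long as a construction reads them.

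\paragraph{Computing the Edge Connectivity.}
After update $t$, scan the degrees to find $\delta=\delta(G_t)$.
\begin{itemize}\itemsep0em
\item If $\delta<14$, replay the missed updates on the certificate $H$ of the current level-$1$ snapshot, and return the edge connectivity of the result.
\item Otherwise, take the current snapshot of the level $h$ with $14h\le\delta<28h$. Replay the missed updates on each $M_P$ to obtain a graph $M_P'$, and return $\min\{\delta,\min_P\lambda(M'_P)\}$.
\end{itemize}
These edge connectivities are computed by Theorem~\ref{thm:static}.

\begin{lemma}[Correctness]\label{lem:correct}
For any fixed update sequence and any $t$, the value returned after update $t$ is $\lambda(G_t)$ with high probability.
\end{lemma}
\begin{proof}
If $\delta<14$, then by~\eqref{eq:age} and Lemma~\ref{lem:cert}(c) we examine a $34$-certificate of $G_t$. Its edge connectivity is $\lambda(G_t)$, because $\lambda(G_t)<14$.

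Now let $14h\le\delta<28h$, and let the snapshot be of $G_s$, so that $t-s<2h$. By Lemma~\ref{lem:cert}, $M_P$ is a $35h$-certificate of $G_s/P$, and $M'_P$ is a $33h$-certificate of $G_t/P$. As $\delta<33h$, the returned value equals
\[
\min\{\delta,\ \min_P\lambda(G_t/P)\}\;\ge\;\lambda(G_t).
\]
Equality holds if $\lambda(G_t)=\delta$, or if some $P$ preserves a minimum cut of $G_t$. So assume $\lambda(G_t)<\delta$ and fix a minimum cut $S$. Neither $S$ nor the snapshot's certificate $H$ depends on any random choice. By Lemma~\ref{lem:oneout}, it suffices to show that $S$ is $h$-friendly in $H$, which also implies $\delta(H)\ge5h$.

Since $|\partial_{G_t}(S)|<\delta$, both sides have at least two vertices. Every vertex therefore has at least half of its neighbors in $G_t$ on its own side, as otherwise moving it would give a smaller cut. That is at least $7h$ neighbors. Going back fewer than $2h$ updates, we see that $S$ is $h$-friendly in $G_s$. Passing to $H$ does not enlarge the cut. Finally, each vertex either keeps all its edges of $G_s$ in $H$, or has at least $35h$ edges in $H$, of which fewer than $30h$ cross $S$. Either way it has at least $5h$ neighbors on its own side.
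\end{proof}

\begin{lemma}[Running Time]\label{lem:time}
The snapshots can be rebuilt on schedule, and the answers computed, in $\Otil(n)$ worst-case time per update.
\end{lemma}
\begin{proof}
Consider the construction that level $h$ starts at time $s$. Below the top level, it replays fewer than $4h$ updates on a $70h$-certificate with at most $70hn$ edges. This gives a $66h$-certificate of $G_s$ with $O(hn)$ edges. On the top level all degrees are below $h$, so the certificate is the entire graph and the replay gives $G_s$, which has at most $hn$ edges. In both cases the snapshot is built in $\Otil(hn)$ time, or $\Otil(n)$ per update, and there are $O(\log n)$ levels.

An answer takes $O(\log n)$ replays of $O(n)$ updates each, and as many minimum cut computations, all on graphs with $\Otil(n)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Lemmas~\ref{lem:correct} and~\ref{lem:time} handle an oblivious adversary. Given an adaptive adversary, fix its random bits and consider the updates it would make if every answer were correct. This is a fixed sequence. Over polynomially many updates the algorithm makes no error on it with high probability, and then the actual interaction follows that sequence.
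\end{proof}

The algorithm also finds the edges of a minimum cut. If the answer is $\delta$, take the edges at a vertex of minimum degree. Otherwise the cut found by Theorem~\ref{thm:static} is smaller than the parameter of the certificate that contains it, so it has exactly the same edges in $G_t$.

\section{Deterministic Algorithm with \texorpdfstring{$\Otil(m^{1-1/31})$}{Sublinear} Update Time}\label{sec:det}

This section proves Theorems~\ref{thm:detn} and~\ref{thm:det}. The main step is a deterministic substitute for Lemma~\ref{lem:oneout}.

\subsection{Greedy Contraction}

\begin{theorem}\label{thm:greedy}
Given a simple graph $H=(V,E)$ with $\delta(H)\ge5h$, one can compute deterministically in $\Otil(|E|)$ time $60$ partitions of $V$, each with $O(n/h)$ parts, such that every $h$-friendly cut is preserved by one of them.
\end{theorem}

View each edge of $H$ as two opposite arcs, both initially \emph{unused}. Let $N^+(w)$ be the set of vertices $u$ for which the arc $(w,u)$ is currently unused. We make $60$ passes of Algorithm~\ref{alg:pass}, one per partition. \emph{An arc that has been used stays used in all later passes.}

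During a pass, some vertices issue \emph{tokens} to their neighbors. A token bears the name of its issuer, and a vertex holds at most one token at a time. One can think of a token as a guess that its holder and its issuer are on the same side of the cut. A vertex lets the conflicting guesses of its neighbors cancel in pairs, and follows those that remain.

\begin{algorithm}[ht]
\caption{One pass of greedy contraction}\label{alg:pass}
Start with no tokens, with empty forests $F_1,\dots,F_h$ on $V$, and with an empty edge set $L$. The edges added to these need not belong to $H$. For each $w\in V$ in turn:
\begin{enumerate}\itemsep0em
\item \textbf{Cancel.} While two vertices $u,u'\in N^+(w)$ hold tokens whose issuers $r,r'$ are not connected in $F_h$: use the arcs $(w,u)$ and $(w,u')$, destroy both tokens, and add the edge $rr'$ to the first forest in which $r$ and $r'$ are not connected.
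\item \textbf{Issue.} If at least $3h$ vertices of $N^+(w)$ hold no token: choose exactly $3h$ of them, use the arcs from $w$ to them, and give each a token issued by $w$.
\item \textbf{Link.} If fewer than $h$ of the arcs leaving $w$ are used: choose any token held in $N^+(w)$, and add to $L$ an edge between $w$ and its issuer.
\end{enumerate}
Return the partition of $V$ into the connected components of $F_h\cup L$.
\end{algorithm}

If the condition of Step~3 holds, then Step~2 did nothing. So fewer than $3h$ of the more than $4h$ vertices in $N^+(w)$ lack a token, and there is a token to choose. Theorem~\ref{thm:greedy} follows from the next two lemmas.

\begin{lemma}[Correctness]
Every $h$-friendly cut $S$ is preserved by the partition of some pass.
\end{lemma}
\begin{proof}
Fewer than $60h$ arcs cross $S$, and each is used at most once. Hence some pass uses fewer than $h$ crossing arcs. We show that in this pass no edge of $F_h\cup L$ crosses $S$.

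A forest edge $rr'$ comes from a walk $r,u,w,u',r'$ in $H$. Its four arcs $(r,u)$, $(w,u)$, $(w,u')$, $(r',u')$ were used in this pass to deliver and destroy two tokens, and different forest edges have disjoint sets of arcs. If $rr'$ crosses $S$, so does one of its arcs. Thus fewer than $h$ forest edges cross $S$, and some forest $F_i$ has no crossing edge. By the rule in Step~1, the endpoints of every edge of $F_h$ are connected in $F_i$. So no edge of $F_h$ crosses $S$.

Now consider the moment when a vertex $w$ is linked in Step~3. Among the at least $5h$ neighbors on its own side,
\begin{itemize}\itemsep0em
\item fewer than $h$ lie outside $N^+(w)$;
\item fewer than $3h$ lie in $N^+(w)$ and hold no token;
\item fewer than $h$ hold a token issued on the other side, since each such token was delivered along its own crossing arc.
\end{itemize}
Hence some token held in $N^+(w)$ was issued on the side of $w$. After Step~1, the issuers of all tokens held in $N^+(w)$ are connected in $F_h$. They are therefore all on the side of $w$, and the new edge of $L$ does not cross $S$.
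\end{proof}

\begin{lemma}[Size and Running Time]
Each pass returns at most $300n/h$ parts and takes $O(|E|\log n)$ time.
\end{lemma}
\begin{proof}
Suppose a pass has $a$ issuers and $b$ cancellations. Each cancellation adds an edge between issuers to one of $h$ forests, so $b\le ha$. The number of tokens left at the end is $3ha-2b\ge ha$, and it is at most $n$. Hence $b\le ha\le n$, and the pass uses $3ha+2b\le5n$ arcs.

Call a vertex \emph{heavy} if at least $h$ of its outgoing arcs are used by the end of the last pass. There are at most $60\cdot5n/h$ heavy vertices. Every issuer is heavy, and in each pass every vertex that is not heavy is linked to an issuer. So every part contains a heavy vertex.

For the running time, keep a union-find structure for each forest. In Step~1, scan the token holders in $N^+(w)$ once, with an initially empty stack. If the stack is nonempty and the next holder's issuer is not connected in $F_h$ to the top holder's issuer, pop the top holder and cancel the two tokens. Otherwise push the next holder. Components only merge, so the issuers on the stack always lie in one component of $F_h$, and Step~1 is complete when the scan ends. Each of the $b\le n$ cancellations tries at most $h$ forests. Including initialization, the pass makes $O(|E|+hn)=O(|E|)$ operations, each taking $O(\log n)$ time.
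\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:detn}]
Run the algorithm of Section~\ref{sec:alg} with Theorem~\ref{thm:greedy} in place of Lemma~\ref{lem:oneout}, and with the deterministic version of Theorem~\ref{thm:static}. No randomness remains, and the proofs of Lemmas~\ref{lem:correct} and~\ref{lem:time} apply unchanged.
\end{proof}

This bound is sublinear in $m$ unless the graph is very sparse. A sparse graph has small edge connectivity, and there we turn to Thorup's algorithm, as Goranci et al.\ do.

\begin{theorem}[{\cite[Theorem 26]{Tho07}}]\label{thm:thorup}
Given $\eta\ge1$, there is a deterministic fully dynamic algorithm with $\Otil(\eta^{29/2}\sqrt n)$ worst-case update time that maintains the edge connectivity of an $n$-vertex graph as long as it is at most $\eta$. It can list a minimum cut in $\Otil(1)$ time per edge.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
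In preprocessing, create on the edgeless graph one instance of Theorem~\ref{thm:detn}, and one instance of Theorem~\ref{thm:thorup} for each power of two $\eta<n$. Split the updates into phases. A phase that starts with $m_0$ edges lasts for $\lfloor m_0/2\rfloor+1$ updates. Throughout it, $m\le\bar m:=2m_0+1$ and $m+1=\Theta(\bar m)$.

If $\bar m<n-1$, the graph is disconnected during the whole phase. We record each update in $\Otil(1)$ time and answer $0$. Otherwise $\lambda(G)\le\delta(G)\le\eta$ during the phase, where $\eta$ is $2\bar m/n$ rounded up to a power of two. We then store the graph in Thorup's instance for $\eta$ if $\eta^{29/2}\sqrt n<n$, and in the instance of Theorem~\ref{thm:detn} otherwise. Up to polylogarithmic factors, an operation on the chosen instance costs
\[
\min\bigl\{n,\ (\bar m/n)^{29/2}\sqrt n\bigr\}\;\le\;n^{29/31}\bigl((\bar m/n)^{29/2}\sqrt n\bigr)^{2/31}\;=\;\bar m^{29/31}n^{1/31}.
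\]
This is also $O(\bar m^{1-1/31})$, because $\bar m\ge n-1$.

The first instance is loaded in preprocessing. When a phase ends, we delete all edges from the instance in use, if any, and insert them into the one chosen next, if any. The intermediate graphs are subgraphs of $G$, so they obey the bound on the edge connectivity. This adds $O(1)$ operations per update of the finished phase, each of the same asymptotic cost.
\end{proof}

\section{Concluding Remarks and Open Problems}

Both theorems of~\cite{GHN23} follow from rebuilding static certificates and contractions at $O(\log n)$ time scales.

Greedy contraction is also useful for static simple graphs. If $\delta\ge14$ and $h=\lfloor\delta/14\rfloor$, then every minimum cut of size below $\delta$ is $h$-friendly. So in $O(m\log n)$ time we reduce edge connectivity to $60$ multigraphs with $N=O(n/\delta)$ vertices each. On their $\delta$-certificates, Gabow's algorithm~\cite{Gab95} takes $O(\delta^2N\log n)=O(m\log n)$ time, and for $\delta<14$ it can be run directly. This computes the edge connectivity of a connected simple graph deterministically in $O(m\log n)$ time, compared with $O(m\log^2n\,(\log\log n)^2)$ in~\cite{HRW20}.

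We close with two questions.
\begin{enumerate}\itemsep0em
\item[(1)] \emph{Can a deterministic algorithm achieve $o(n)$ update time?} A randomized one can~\cite{KK26}. Our scheme already spends $\Omega(n)$ time per update on rebuilding certificates.
\item[(2)] \emph{Is $\Otil(n)$ update time possible for multigraphs?} Both of our contractions need the graph to be simple. A bound of $\Otil(n^{3/2})$ is shown in~\cite{KK26}.
\end{enumerate}

\end{document}
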